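\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathsf K}
\newcommand{\U}{\mathsf U}
\newcommand{\I}{\mathsf I}
\newcommand{\M}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\zZ}{\mathcal Z}
\newcommand{\mO}{\mathfrak O}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\Pic}{\operatorname{Pic}}
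\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leff}{\Lambda_{\rm eff}}

\title[Rational points]{Rational points on wonderful compactifications
without spectral expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shalika, Takloo-Bighash and
Tschinkel on rational points of wonderful compactifications, including the
meromorphic continuation of the height zeta function and Peyre's constant.
The continuation comes from an Euler product of bounded operators and from
Poisson summation. It needs neither Eisenstein series nor bounds towards the
Ramanujan conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a number field $F$ and a connected semi-simple $F$-group $\G\ne1$ of
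adjoint type. The construction of De Concini and Procesi \cite{DCP} embeds
$\G$ in a smooth projective $\G\times\G$-variety $X$, its wonderful
compactification. Write $K_X$ for the canonical bundle and
$\Leff(X)\subset\Pic(X)_\R$ for the effective cone. Adelic metrics are taken
to be smooth, as in \cite[\S6]{STT}. Our purpose is a simpler proof of the
main result of that paper:

\begin{theo}[Shalika, Takloo-Bighash, Tschinkel]\label{main}
Let $\cL=(L,\|\cdot\|_v)$ be an adelically metrized line bundle on $X$ whose
class is an interior point of $\Leff(X)$. Denote by
\begin{itemize}
\item $a$ the least real number with $a[L]+[K_X]\in\Leff(X)$;
\item $b$ the codimension of the smallest face of $\Leff(X)$ that contains
this class.
\end{itemize}
There are $c(\cL)>0$, $\eps>0$ and a function $h$, holomorphic for
$\Re(s)>a-\eps$, such that
$$
\zZ(s):=\sum_{\gamma\in\G(F)}H_\cL(\gamma)^{-s}
=\frac{c(\cL)}{(s-a)^b}+\frac{h(s)}{(s-a)^{b-1}},\qquad \Re(s)>a.
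$$
As $B\to\infty$,
$$
\#\{\gamma\in\G(F)\mid H_\cL(\gamma)\le B\}\sim
\frac{c(\cL)}{a\,(b-1)!}\,B^a(\log B)^{b-1}.
$$
For $L=-K_X$ the constant is the one predicted by Peyre \cite{Peyre}.
\end{theo}

For example, the anticanonical count has order $B(\log B)^{n-2}$ for
${\rm PGL}_n$, and order $B$ for a projective unitary group in three
variables. The unitary group has rank one at half of the places of $F$, and
for this reason earlier proofs needed automorphic base change to treat it.

Our starting point is that such places can be ignored. Near $\Re(s)=a$, the
local height integral at a good place $v$ is $1$, plus one term for each
simple root \emph{fixed by Frobenius}, plus an error that is summable over
$v$. Suppose that $\G$ is absolutely simple and not of type $A_1$. If
Frobenius fixes a simple root, it has at least two orbits on the Dynkin
diagram, so $\G$ has $F_v$-rank at least two. A local estimate, valid for all
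unitary representations without invariant vectors, then applies. It follows
that on the complement of the characters in
$\sL^2(\G(F)\backslash\G(\A))$ the Euler product of the local height
operators converges in norm beyond $\Re(s)=a$. There is no need to decompose
this complement. In type $A_1$ we have $X=\mathbb P^3$, and Poisson summation
suffices. Both arguments allow smooth weights, which lets us pass to
products. The exact order of the pole and the positivity of $c(\cL)$ come
from a pigeonhole argument.

The proof in \cite{STT}, extended in \cite{LTT} and \cite{CLTT}, rests on
Langlands' spectral decomposition, Arthur's estimates for truncated
Eisenstein series and Oh's bounds \cite{Oh}. In rank one it also uses the
Jacquet--Langlands correspondence, a bound towards the Ramanujan conjecture
and Rogawski's base change. Gorodnik, Maucourant and Oh \cite{GMO} found a
simpler route to the asymptotic formula through adelic mixing. They avoid
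Eisenstein series, but they use \cite{Oh} and Clozel's theorem on property
$(\tau)$, which depends on the same kind of automorphic input, and they take
the analysis of the height integrals from \cite{STT}. The recent preprint
\cite{TTT} obtains the anticanonical asymptotic for a much larger class of
compactifications; its argument is long and in general relies on a height
inequality of Vojta type.

None of these results is used below. We assume the structure theory of $X$
and of $p$-adic groups, Hecke $L$-functions, a Tauberian theorem, and the
classical facts listed in \ref{sect:facts}. The last of these facts, the
value of the Tamagawa number of $\G$, does have an automorphic proof. It
serves only to identify the constant with Peyre's, and
Section~\ref{sect:manin} shows that this identification is equivalent to it.

Several ideas are borrowed. Lemma~\ref{lem:hecke},
Lemma~\ref{lem:heights}(1) and Proposition~\ref{prop:char} are results of
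\cite{STT}, reproved here by condensed forms of the original arguments. The
unfolding identity \eqref{eq:unfold} goes back to \cite{DRS} and \cite{EM},
and is used adelically in \cite{GMO}, together with Lemma~\ref{lem:inv}.
Proposition~\ref{prop:local} is a weak form of Oh's theorem. We prove it by
the method of angles of \cite{Garland}, \cite{DJ} and \cite{Kassabov}, with
the rank two computation of \cite{KS}. The case $A_1$ is Schanuel's theorem
\cite{Schanuel} with weights, proved by Tate's method.

Part One contains the group theory: notation in Section~\ref{sect:groups},
characters in Section~\ref{sect:char}, and the local estimate in
Section~\ref{sect:local}. Part Two begins with the geometry of $X$ and its
heights, in Sections~\ref{sect:geom} and~\ref{sect:heights}. We continue the
Euler products in Section~\ref{sect:reg} and the zeta function in
Section~\ref{sect:zeta}. Section~\ref{sect:manin} completes the proof of
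Theorem~\ref{main}.

\part{Algebraic groups and their representations}

\section{Algebraic groups}\label{sect:groups}

\subsection{Notation}
The absolute values $|\cdot|_v$ are normalized by the product formula. For
finite $v$, the symbols $\mathcal O_v$, $\varpi_v$ and $q=q_v$ stand for the
ring of integers, a uniformizer and the size of the residue field. We put
$F_S=\prod_{v\in S}F_v$ and $\A=F_\infty\times\A_f$. A superscript $S$ on an
$L$-function removes the factors above $S$. Implied constants in estimates
at good places do not depend on the place.

Let $d=\dim\G$, and let $\G^{sc}\to\G$ be the simply connected cover, with
kernel $\sZ$. For an $F$-algebra $k$, let $\G(k)^+$ be the image of
$\G^{sc}(k)$. It contains all commutators, because the commutator map of
$\G$ lifts to $\G^{sc}$.

Let $E/F$ be a finite Galois extension splitting $\G$, and let $\Delta$ be
the set of absolute simple roots, with its action of ${\rm Gal}(E/F)$. Write
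the sum of the positive roots as $\sum_{\al\in\Delta}\kappa_\al\al$. For an
orbit $\mO\subset\Delta$, let $F_\mO$ be the field of definition of one of
its elements. A Galois invariant family indexed by $\Delta$ will also be
indexed by orbits. The $F$-torus with character lattice $\Z\Delta$ is
$$
\T=\prod_\mO\Res_{F_\mO/F}\mathbb G_m .
$$
The weight lattice defines an isogeny $\T^{sc}\to\T$, whose kernel is again
$\sZ$. Over any field where $\G$ is quasi-split, a Borel pair identifies
$\T^{sc}$ and $\T$ with maximal tori of $\G^{sc}$ and $\G$, compatibly with
the inclusions of $\sZ$.

\subsection{Classical results}\label{sect:facts}
We use the following; see \cite[Chapters 5--7]{PR} for the first four.
\begin{itemize}
\item[(G1)] The space $Y=\G(F)\backslash\G(\A)$ has finite volume.
\item[(G2)] If $\G$ is absolutely simple and $\G(F_v)$ is not compact, then
$\G^{sc}(F)\G^{sc}(F_v)$ is dense in $\G^{sc}(\A)$.
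\item[(G3)] For finite $v$, $H^1(F_v,\G^{sc})=1$. A class in
$H^1(F,\G^{sc})$ that is trivial at all archimedean places is trivial.
\item[(G4)] Since $\G$ is adjoint, $\G(F)$ is dense in $\G(F_S)$ for all
finite $S$.
\item[(G5)] Since $\G$ is adjoint, its Tamagawa number is
$\tau(\G)=\#\Pic(\G)$; see \cite{Sansuc} and \cite{Kottwitz}.
\end{itemize}
We normalize the Haar measure $dg$ on $\G(\A)$ by $\vol(Y)=1$, and write $R$
for the right regular representation on $\sL^2(Y)$.

\subsection{Good places}
Let $S$ be a finite set of places, containing the archimedean ones, outside
which $E/F$ is unramified and $\G$ extends to a semi-simple group scheme. We
enlarge $S$ when convenient. For $v\notin S$ the group
$\K=\K_v=\G(\mathcal O_v)$ is hyperspecial, and we give it volume $1$. A
Borel pair over $\mathcal O_v$ realizes $\T$ as a subgroup of $\G$.

For a Frobenius invariant $n\in\Z_{\ge0}^\Delta$, define $t_n\in\T(F_v)$ by
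$\al(t_n)=\varpi_v^{-n_\al}$. The Cartan decomposition \cite[\S3.3]{Tits}
and Macdonald's volume formula \cite[\S3.2]{Macdonald} give
\begin{equation}\label{eq:cartan}
\G(F_v)=\bigsqcup_n\K t_n\K,\qquad
\vol(\K t_n\K)=q^{\sum\kappa_\al n_\al}\bigl(1+O(q^{-1})\bigr),
\end{equation}
uniformly in $n$. (The last factor is
$q^{-\dim\G/\mathsf P}\,\#(\G/\mathsf P)(\mathbb F_q)$, where $\mathsf P$ is
the parabolic subgroup defined by $n$.)

Let $\Delta_v\subset\Delta$ be the set of roots fixed by Frobenius. For
$\al\in\Delta_v$, write $t_\al$ for the element $t_n$ with $n$ the indicator
function of $\al$. The roots in $\Delta_v\cap\mO$ correspond to the places of
$F_\mO$ of degree one over $v$. The element $t_\al$ has component
$\varpi_v^{-1}$ at the corresponding place, and $1$ elsewhere.

\section{One-dimensional representations}\label{sect:char}

\subsection{Invariant vectors}
By a \emph{character} we mean a continuous unitary character of $\G(\A)$
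that is trivial on $\G(F)\G(\A)^+$. Let $\sL^2_0\subset\sL^2(Y)$ be the
orthogonal complement of the $\G(\A)^+$-invariant vectors.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item A compact open subgroup $\U\subset\G(\A_f)$ lies in the kernel of only
finitely many characters $\chi$, and
$\sL^2(Y)^\U=\bigoplus_\chi\C\chi\oplus(\sL^2_0)^\U$.
\item If $\G$ is absolutely simple and $v\notin S$, then $\sL^2_0$ has no
nonzero $\G(F_v)^+$-invariant vector.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subgroup $\G(F)\G(\A)^+\U$ is open and contains all commutators. By
(G1) the quotient is a finite abelian group.

(2) The $\G(F_v)^+$-invariant vectors of $\sL^2(Y)$ form a closed
$\G(\A)$-stable subspace, so continuous functions are dense in it. For such
a function $\Phi$ and $x\in\G(\A)$, the function $g\mapsto\Phi(gx)$ on
$\G^{sc}(\A)$ is left invariant under $\G^{sc}(F)$ and right invariant under
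$\G^{sc}(F_v)$. It is constant by (G2). As $\G(\A)^+$ is normal, it fixes
$\Phi$.
\end{proof}

\subsection{Hecke characters}

\begin{lem}\label{lem:hecke}
Let $\chi$ be a character that is trivial on $\K_v$ for all $v\notin S$.
There is a finite order character $\xi=(\xi_\mO)$ of
$\T(\A)/\T(F)=\prod_\mO\A_{F_\mO}^\times/F_\mO^\times$ that agrees with
$\chi$ on $\T(F_v)$ for all $v\notin S$. If $\xi=1$, then $\chi=1$.
\end{lem}

\begin{proof}
For a field $k\supset F$, consider the coboundary homomorphisms
$$
\G(k)\xrightarrow{\ \delta_\G\ }H^1(k,\sZ)\xleftarrow{\ \delta_\T\ }\T(k).
$$
For $k=F_v$ with $v$ finite, $\delta_\G$ has kernel $\G(F_v)^+$ and is onto
by (G3). So $\chi_v=\theta_v\circ\delta_\G$ for a character $\theta_v$ of
$H^1(F_v,\sZ)$. Put $\xi_v=\theta_v\circ\delta_\T$; its kernel is open. For
$v\notin S$ the map $\delta_\T$ is the restriction of $\delta_\G$, so $\xi_v$
is the restriction of $\chi_v$. Hence $\xi_f=\prod\xi_v$ is a continuous
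character of $\T(\A_f)$.

Let $t\in\T(F)$ lie in the identity component $\T(F_\infty)^\circ$. Then
$\delta_\T(t)$ vanishes at the archimedean places. By (G3) it has trivial
image in $H^1(F,\G^{sc})$, so it equals $\delta_\G(\gamma)$ for some
$\gamma\in\G(F)$. This $\gamma$ lies in $\G(F_\infty)^+$, and therefore
$\xi_f(t)=\chi(\gamma)=1$. Since $\T(\A)=\T(F)\T(F_\infty)^\circ\T(\A_f)$, we
can extend $\xi_f$ to a character $\xi$ trivial on
$\T(F)\T(F_\infty)^\circ$. It has finite order because ray class groups are
finite.

If $\xi=1$, then $\chi_v=1$ for $v\notin S$ by \eqref{eq:cartan}, and (G4)
gives $\chi=1$.
\end{proof}

\section{A bound for matrix coefficients}\label{sect:local}

In this section $\G$ is absolutely simple and $v\notin S$. The $F_v$-rank $r$
of $\G$ is the number of Frobenius orbits on $\Delta$.

Let $\I\subset\K$ be an Iwahori subgroup. We need these facts from
Bruhat--Tits theory \cite[\S5.2]{BT}, \cite[\S3]{Tits}. The group
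$\G^\circ=\I\,\G(F_v)^+$ has a Tits system with Borel subgroup $\I$. Its Weyl
group $W$ is an irreducible affine Coxeter group on generators
$s_0,\dots,s_r$, and $q_i:=[\I s_i\I:\I]\ge q$. We have
$\K=\I\langle s_1,\dots,s_r\rangle\I$, and $\K$ is its own normalizer in
$\G(F_v)$. Finally, $\G(F_v)$ is the product of $\G^\circ$ and the
normalizer of $\I$.

\begin{prop}\label{prop:local}
Assume $r\ge2$. Let $\pi$ be a unitary representation of $\G(F_v)$ with no
nonzero $\G(F_v)^+$-invariant vector. For $\K$-invariant unit vectors
$\eta,\eta'$ and $g\notin\K$,
$$
|\langle\pi(g)\eta',\eta\rangle|\ll_r q^{-1/2}.
$$
\end{prop}

\begin{proof}
Put $\eps=2q^{-1/2}$. We may assume $r\eps\le1/2$. Let $V$ be the space of
$\I$-invariant vectors. For $w\in W$, let $A_w$ be $\pi(w)|_V$ followed by the
orthogonal projection to $V$. Then $\|A_w\|\le1$, and $A_{ww'}=A_wA_{w'}$
when lengths add. Put $A_i=A_{s_i}$. Averaging over the group
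$\I\cup\I s_i\I$ is the orthogonal projection
$$
e_i=\frac{1+q_iA_i}{1+q_i}.
$$
Set $p_i=1-e_i$, so that $A_i=e_i-p_i/q_i$.

\emph{Step 1.} We claim that for $i\ne j$
\begin{equation}\label{eq:angle}
\|e_ie_j-e_je_i\|\le\eps,\qquad p_ip_j+p_jp_i\ge-\eps\,(p_i+p_j).
\end{equation}
As $r\ge2$, the order $m$ of $s_is_j$ is finite. So $e_i$ and $e_j$ generate a
finite-dimensional $*$-algebra, and $V$ is an orthogonal sum of irreducible
modules for it. Such a module is either a line, where \eqref{eq:angle} is
clear, or a plane on which $e_i,e_j$ have rank one. On a plane, let $c$ be the
cosine of the angle between their images, so that $c^2=\tr(e_ie_j)$.

The braid relation gives $(A_iA_j)^m=(A_jA_i)^m$. This operator commutes with
$A_i$ and $A_j$, hence is scalar on the plane. The two eigenvalues of $A_iA_j$
thus have the same modulus, namely
$|\det(A_iA_j)|^{1/2}=(q_iq_j)^{-1/2}$. Therefore
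$$
(1+q_i)(1+q_j)\,c^2=q_i+q_j+q_iq_j\tr(A_iA_j)\le(\sqrt{q_i}+\sqrt{q_j})^2,
$$
and $c\le\eps$. On the plane the commutator has norm $c\sqrt{1-c^2}$. The
eigenvalues of $p_i+p_j$ are $1\pm c$, so
$(p_i+p_j)^2\ge(1-\eps)(p_i+p_j)$. This proves \eqref{eq:angle}.

\emph{Step 2.} Put $p=p_0+\dots+p_r$. Summing \eqref{eq:angle} gives
$p^2\ge(1-r\eps)p\ge p/2$. A vector in the kernel of $p$ is fixed by
$\G^\circ$, hence is zero. So $p\ge1/2$. Now $p_0e_0\eta=0$, and for $i\ge1$
we have $p_ie_0\eta=(e_0e_i-e_ie_0)\eta$. Consequently
$$
\tfrac12\|e_0\eta\|^2\le\sum_i\|p_ie_0\eta\|^2\le r\eps^2 .
$$
Thus $\|e_0\eta\|$ and $\|A_0\eta\|$ are $O_r(q^{-1/2})$.

\emph{Step 3.} Changing $g$ within $\K g\K$, we may write $g=w\omega$, where
$\omega$ normalizes $\I$ and $w$ is shortest in
$\langle s_1,\dots,s_r\rangle w$. Put $\eta''=\pi(\omega)\eta'\in V$. If
$w\ne1$, a reduced word for $w$ begins with $s_0$, so
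$|\langle A_w\eta'',\eta\rangle|\le\|A_0\eta\|$. If $w=1$, then
$\omega\K\omega^{-1}$ is a maximal standard parabolic subgroup of $\G^\circ$
other than $\K$. It contains $s_0$, so $e_0\eta''=\eta''$ and
$|\langle\eta'',\eta\rangle|\le\|e_0\eta\|$.
\end{proof}

\part{Geometry and heights}

\section{Geometry}\label{sect:geom}

We use the following properties of $X$; see \cite{DCP} and \cite[\S6.1]{BK}.
\begin{itemize}
\item[(X1)] Over $\bar F$ the boundary $X\setminus\G$ is a strict normal
crossings divisor. Its components $D_\al$ are indexed by $\Delta$, compatibly
with the Galois action.
\item[(X2)] The group $\Pic(X_{\bar F})$ is the weight lattice, with
$[D_\al]=\al$. These classes span the effective cone. An invariant volume
form $\omega$ on $\G$ has divisor $-\sum(\kappa_\al+1)D_\al$.
\item[(X3)] Let $\lambda=\sum m_\al\al\in\Z\Delta$ be regular and dominant.
The matrix entries of the irreducible representation $\varrho_\lambda$ of
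highest weight $\lambda$ are sections of $\mathcal O(\sum m_\al D_\al)$, and
they generate it.
\item[(X4)] The construction commutes with products and restriction of
scalars. An absolutely simple $\G$ of type $A_1$ is the projective group of a
quaternion algebra $\M$, possibly split. Then $X=\mathbb P(\M)=\mathbb P^3$,
and the boundary is the quadric $\Nrd=0$.
\end{itemize}
Hence $[L]=\sum l_\al[D_\al]$ with Galois invariant $l_\al\in\Q_{>0}$, and
$$
a=\max_\mO\frac{\kappa_\mO+1}{l_\mO},\qquad
b=\#\{\mO\mid al_\mO=\kappa_\mO+1\}.
$$
From now on $L$ may be any $\Q$-divisor class of this shape. We put
$$
z_\al=l_\al s-\kappa_\al,\qquad P(s)=\prod_\mO(z_\mO-1),\qquad
\cT=\{s\mid\Re(z_\al)>\tfrac12\text{ for all }\al\}.
$$
The open half-plane $\cT$ contains $a$. The polynomial $P$ vanishes to order
$b$ at $a$, and its other zeros are real and less than $a$.

\section{Heights}\label{sect:heights}

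\subsection{Metrics}
An adelic metric is required to be $C^\infty$ at archimedean places, locally
constant at finite places, and induced by one integral model at almost all
places. Choose $m\ge1$ and a section $\mathsf s$ of $mL$ with divisor
$\sum ml_\al D_\al$. Put $H_v=\|\mathsf s\|_v^{-1/m}$ on $\G(F_v)$ and
$H=\prod_vH_v$ on $\G(\A)$. On $\G(F)$ this is $H_\cL$.

A function on $X(\A)$ is called \emph{smooth} if it is a finite sum of
products $\psi_\infty\psi_f$, with $\psi_\infty\in C^\infty(X(F_\infty))$ and
$\psi_f$ locally constant on $X(\A_f)$. It then depends on finitely many
places only.

\subsection{Local heights}

\begin{lem}\label{lem:heights}
After enlarging $S$, the following hold.
\begin{enumerate}
\item For $v\notin S$, $H_v$ equals $q^{\sum l_\al n_\al}$ on $\K t_n\K$.
\item For every $v$, the ratio $H_v(xgy)/H_v(g)$ extends to a positive
function on $\G(F_v)\times X(F_v)\times\G(F_v)$, which is $C^\infty$ for
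archimedean $v$ and locally constant otherwise.
\item For every $v$ and $s\in\cT$, $H_v^{-s}$ is integrable on $\G(F_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two metrics on one bundle agree at almost all places, and the Galois
invariant weights in (X3) span $\Pic(X)_\Q$. So we may assume that
$\lambda=\sum l_\al\al$ is such a weight. Fix a basis of $\varrho_\lambda$
over $E$, and extend $|\cdot|_v$ to a completion $E_w$. For almost all $v$,
the representation is defined over $\mathcal O_w$ and (X3) holds for the
integral model. Then $H_v(g)=\max_{i,j}|\varrho_\lambda(g)_{ij}|_v$, which is
bi-$\K$-invariant. The torus $\T$ acts diagonally in some
$\mathcal O_w$-basis. Every weight is obtained from $\lambda$ by subtracting
simple roots, so $H_v(t_n)=|\lambda(t_n)|_v$.

(2) The divisor of $\mathsf s$ is $\G\times\G$-stable, so $mL$ has a
linearization fixing $\mathsf s$. The ratio compares the metric with its
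translate by $(x,y)$.

(3) By (X1), a point of $X(F_v)$ has a chart with one coordinate $y_j$ for
each local Galois orbit of boundary components through it, and further
coordinates in $F_v$. Here $y_j$ is a local equation of one component
$D_{\al_j}$ in the orbit, with values in its field of definition $k_j$
(compare \cite{CLT}). By (X2), $|H_v^{-s}|\,|\omega|_v$ is comparable in this
chart to $\prod_j|y_j|_{k_j}^{\Re(z_{\al_j})-1}$ times additive Haar measure.
This is locally integrable, and $X(F_v)$ is compact.
\end{proof}

We record three consequences of (1), (2) and the compactness of $X(F_v)$. Let
$\psi=\psi_\infty\psi_f$ be smooth, with $\psi_f$ fixed.
\begin{itemize}
\item[(H1)] For $x,y$ in a compact subset of $\G(\A)$, we have
$H(xgy)\asymp H(g)$ uniformly in $g\in\G(\A)$.
\item[(H2)] Both $H$ and $\psi_f$ are bi-invariant under a compact open
subgroup of $\G(\A_f)$.
\item[(H3)] If $\partial$ is a product of at most $N$ left or right invariant
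vector fields on $\G(F_\infty)$, then $\partial(\psi H^{-s})=\psi_sH^{-s}$,
where $\psi_s$ is a polynomial in $s$ of degree at most $N$ whose
coefficients are smooth functions of size $O(\|\psi_\infty\|_{C^N})$.
\end{itemize}
For (H3), note that these vector fields extend to $X(F_\infty)$, and by (2)
so do their values on $\log H$.

\section{Regularization}\label{sect:reg}

Let $v\notin S$ and let $\pi$ be a unitary representation of $\G(F_v)$. On its
$\K$-invariant vectors, let $M_\al$ be $\pi(t_\al)$ followed by averaging over
$\K$. Suppose that $\Re(z_\al)\ge\frac12+\delta$ for all $\al$, with
$\delta>0$. Then, in operator norm on these vectors,
\begin{equation}\label{eq:euler}
\pi(H_v^{-s}):=\int_{\G(F_v)}H_v(g)^{-s}\pi(g)\,dg
=1+\sum_{\al\in\Delta_v}q^{-z_\al}M_\al+O(q^{-1-\delta}).
\end{equation}
Indeed, by \eqref{eq:cartan} and Lemma~\ref{lem:heights}(1), the integral of
$H_v^{-s}$ over $\K t_n\K$ is $q^{-\sum n_\al z_\al}(1+O(q^{-1}))$. The cosets
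with $\sum n_\al\ge2$ contribute $O(q^{-1-2\delta})$ in total. A Frobenius
invariant $n$ with $\sum n_\al=1$ is supported at a root in $\Delta_v$.

\subsection{Characters}
For $\chi$ and $\xi$ as in Lemma~\ref{lem:hecke}, put
$$
\cJ^S(s,\chi)=\prod_{v\notin S}\int_{\G(F_v)}H_v(g)^{-s}\chi_v(g)\,dg .
$$

\begin{prop}\label{prop:char}
This product converges absolutely for $\Re(s)>a$, and
$$
\cJ^S(s,\chi)=\mathcal E(s,\chi)\prod_\mO L^S(z_\mO,\bar\xi_\mO),
$$
where the Euler product $\mathcal E$ converges absolutely and locally
uniformly on $\cT$. In particular, $P(s)\cJ^S(s,\chi)$ is holomorphic on
$\cT$. If $L=-K_X$ and $\chi\ne1$, it vanishes at $s=1$.
\end{prop}

\begin{proof}
By the description of $t_\al$, the factors of the $L$-functions above $v$
multiply to $1+\sum_{\al\in\Delta_v}\chi(t_\al)q^{-z_\al}+O(q^{-1-\delta})$.
Compare this with \eqref{eq:euler}. Each $L^S(z,\bar\xi_\mO)$ is entire,
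except for a simple pole at $z=1$ when $\xi_\mO=1$. For $L=-K_X$ every factor
of $P$ vanishes at $s=1$, while $\chi\ne1$ forces some $\xi_\mO\ne1$.
\end{proof}

\begin{coro}\label{coro:vol}
For smooth $\psi$, the integral $\cJ(s,\psi)=\int_{\G(\A)}\psi H^{-s}dg$
converges absolutely for $\Re(s)>a$. The function $P(s)\cJ(s,\psi)$ extends
holomorphically to $\cT$. On compact subsets it is $O(\sup|\psi|)$, as long
as $\psi$ depends on a fixed finite set of places. Moreover,
$\cJ(\sigma,1)\asymp(\sigma-a)^{-b}$ as $\sigma\downarrow a$.
\end{coro}

\begin{proof}
Enlarge $S$ so that $\psi$ is a function on $X(F_S)$. Then $\cJ(s,\psi)$ is
$\cJ^S(s,1)$ times an integral over $\G(F_S)$, to which
Lemma~\ref{lem:heights}(3) applies. All factors of $\mathcal E(a,1)$ are
positive, so $\mathcal E(a,1)>0$.
\end{proof}

\subsection{The complement of the characters}

\begin{prop}\label{prop:op}
Let $\G$ be absolutely simple and not of type $A_1$. On the
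$\prod_{v\notin S}\K_v$-invariant vectors of $\sL^2_0$, the product
$$
\mathcal R(s)=\prod_{v\notin S}R(H_v^{-s})
$$
converges in operator norm, locally uniformly on $\cT$. Hence it is
holomorphic there.
\end{prop}

\begin{proof}
It suffices to show that each factor is $1+O(q^{-1-\delta})$. If $\Delta_v$
is empty, this is \eqref{eq:euler}. Otherwise Frobenius has a fixed point on
$\Delta$, and since $\#\Delta\ge2$ it has at least two orbits. Then
Lemma~\ref{lem:inv}(2) and Proposition~\ref{prop:local} give
$\|M_\al\|\ll q^{-1/2}$, and \eqref{eq:euler} applies again.
\end{proof}

\section{Height zeta function}\label{sect:zeta}

For a smooth function $\psi$ on $X(\A)$, put
$$
\zZ(s,\psi)=\sum_{\gamma\in\G(F)}\psi(\gamma)H(\gamma)^{-s}.
$$
Let $\phi,\phi'$ be real, bounded, measurable functions of compact support on
$\G(\A)$. Their periodizations $\Phi(x)=\sum_\gamma\phi(\gamma x)$ and $\Phi'$
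are bounded functions on $Y$. If $f$ is integrable or nonnegative, unfolding
gives
\begin{equation}\label{eq:unfold}
\sum_{\gamma\in\G(F)}\iint\phi(x)f(x^{-1}\gamma y)\phi'(y)\,dx\,dy
=\int_{\G(\A)}f(g)\,\langle R(g)\Phi',\Phi\rangle\,dg .
\end{equation}

\subsection{The order of the pole}

\begin{lem}\label{lem:order}
The series $\zZ(s,\psi)$ converges absolutely for $\Re(s)>a$, and
$\zZ(\sigma)\asymp(\sigma-a)^{-b}$ as $\sigma\downarrow a$.
\end{lem}

\begin{proof}
Choose $\phi=\phi'\ge0$ with $\Phi\ge1$ on a subset of $Y$ of measure at least
$3/4$. This subset meets each of its translates in measure at least $1/2$, so
$$
\tfrac12\le\langle R(g)\Phi,\Phi\rangle\le\|\Phi\|^2
\quad\text{for all }g\in\G(\A).
$$
Take $f=H^{-\sigma}$ in \eqref{eq:unfold}, with $a<\sigma\le a+1$. The right
side is comparable to $\cJ(\sigma,1)$. By (H1) the left side is comparable to
$\zZ(\sigma)$. Now apply Corollary~\ref{coro:vol}.
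\end{proof}

\subsection{Continuation}

\begin{thm}\label{thm:cont}
For every smooth $\psi$, the function $P(s)\zZ(s,\psi)$ extends
holomorphically to $\cT$. If $L=-K_X$, it takes the same value at $s=1$ as
$P(s)\cJ(s,\psi)$.
\end{thm}

We deduce this in \ref{sect:products} from a special case with uniformity in
$\psi$.

\begin{prop}\label{prop:simple}
If $\G$ is absolutely simple, then $L$ has a metric for which
Theorem~\ref{thm:cont} holds with the following bound. Given $\psi_f$ and a
compact set $C\subset\cT$, there is an $N$ such that
$$
|P(s)\zZ(s,\psi_\infty\psi_f)|\ll\|\psi_\infty\|_{C^N}
\quad\text{for all }s\in C\text{ and all }\psi_\infty .
$$
\end{prop}

In the proof $\psi=\psi_\infty\psi_f$, and $S$ contains the places on which
$\psi_f$ depends.

\begin{proof}[Proof when $\G$ is not of type $A_1$]
Any metric will do. By (H2), $f=\psi H^{-s}$ is bi-invariant under a compact
open subgroup $\U\supset\prod_{v\notin S}\K_v$.

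Take real coordinates $x_1,\dots,x_k$ on $\G(F_\infty)$ centered at the
identity, and a cutoff function $\beta$ with $\beta(0)=1$. For smooth $u$,
$$
u(0)=(-1)^k\int_{x_1,\dots,x_k\ge0}
\frac{\partial^k(\beta u)}{\partial x_1\cdots\partial x_k}\,dx_1\cdots dx_k .
$$
Rewrite the right side as a finite sum $\sum_i\int\phi_i\,\partial_iu$ against
Haar measure, with left invariant differential operators $\partial_i$ of order
at most $k$ and bounded real functions $\phi_i$ of compact support. Extend
$\phi_i$ to $\G(\A)$ by the factor $\mathbf 1_\U/\vol(\U)$. Applying the
formula to $f(x^{-1}gy)$ in both $x$ and $y$, we get
\begin{equation}\label{eq:repro}
f(g)=\sum_{i,j}\iint\phi_i(x)f_{ij}(x^{-1}gy)\phi_j(y)\,dx\,dy,
\end{equation}
where $f_{ij}(g)=\partial_{i,x}\partial_{j,y}f(x^{-1}gy)|_{x=y=1}$. Write
$f_{ij}=f_{ij,S}\prod_{v\notin S}H_v^{-s}$. By (H3) and
Lemma~\ref{lem:heights}(3), $s\mapsto f_{ij,S}$ is a holomorphic map
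$\cT\to\sL^1(\G(F_S))$, of norm $O(\|\psi_\infty\|_{C^{2k}})$ on $C$.

Let $\Re(s)>a$. Sum \eqref{eq:repro} over $\G(F)$, apply \eqref{eq:unfold},
and decompose the periodizations $\Phi_i$ by Lemma~\ref{lem:inv}(1). With
$\Phi_i^0$ denoting the component in $\sL^2_0$, the result is
\begin{align*}
\zZ(s,\psi)={}&\sum_\chi\cJ^S(s,\chi)\sum_{i,j}
\langle\Phi_j,\chi\rangle\langle\chi,\Phi_i\rangle
\int_{\G(F_S)}f_{ij,S}\,\chi\,dg\\
&+\sum_{i,j}\langle R(f_{ij,S})\,\mathcal R(s)\,\Phi_j^0,\Phi_i^0\rangle .
\end{align*}
All sums are finite. Propositions~\ref{prop:char} and~\ref{prop:op} give the
continuation and the bound. For $L=-K_X$ they also show that only $\chi=1$
contributes to the value of $P\zZ$ at $s=1$. The term $\chi=1$ is
$\cJ(s,\psi)$, as one sees by integrating \eqref{eq:repro} over $\G(\A)$.
\end{proof}

\begin{proof}[Proof in type $A_1$]
Let $\M$ be as in (X4), and fix a basis. We may assume that for $v\notin S$
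the basis spans an order isomorphic to ${\rm Mat}_2(\mathcal O_v)$. Let
$\|\cdot\|_v$ be the maximum norm for finite $v$, and the Euclidean norm to
the power $[F_v:\R]$ for archimedean $v$. We use the metric with
$$
H_v(x)=\bigl(\|x\|_v^2/|\Nrd x|_v\bigr)^{l}.
$$
Here $\kappa=1$, $z=ls-1$ and $P=z-1$. Put $w=2ls=2z+2$, so that $\cT$ is the
half-plane $\Re(w)>3$. We use Tamagawa measures on $\A^\times$, $\M_\A$ and
$\M_\A^\times$; see \cite{Weil}.

Let $u_v$ be the indicator function of $[0,1]$ for $v\notin S$, and that of
$\{1\}$ for finite $v\in S$. For archimedean $v$, let
$u_v(y)=\exp(-(\log y)^2)$, with $u_v(0)=0$. This function vanishes to
infinite order at $0$ and decays rapidly. Hence
$$
\Psi(x)=\psi(x)\prod_vu_v(\|x_v\|_v)
$$
is a Schwartz--Bruhat function on $\M_\A$ with $\Psi(0)=0$. Each Schwartz
seminorm of $\Psi_\infty$ is $O(\|\psi_\infty\|_{C^N})$ for some $N$. For $x$
in $\M\setminus0$ or in $\M_\A^\times$, a change of variable gives
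\begin{equation}\label{eq:mellin}
\int_{\A^\times}\Psi(tx)|t|^w\,d^\times t=\mu(w)\,\psi(x)\|x\|^{-w},
\qquad\|x\|=\prod_v\|x_v\|_v .
\end{equation}
Here $\mu(w)=c_1e^{c_2w^2}\zeta_F^S(w)$ with $c_1,c_2>0$, so $\mu$ has neither
zeros nor poles for $\Re(w)>1$.

Put $\theta_\Psi(t)=\sum_{x\in\M\setminus0}\Psi(tx)$. For $\Re(w)>4$, sum
\eqref{eq:mellin} over $X(F)$, and use Poisson summation on the range
$|t|\le1$ of $\A^\times/F^\times$:
$$
\mu(w)\sum_{x\in X(F)}\frac{\psi(x)}{\|x\|^{w}}=\frac{\hat\Psi(0)}{w-4}
+\int_{|t|\ge1}\bigl(\theta_\Psi(t)|t|^w+\theta_{\hat\Psi}(t)|t|^{4-w}\bigr)
\,d^\times t .
$$
The integral is entire, and on compact sets it is bounded by a Schwartz
seminorm of $\Psi_\infty$. The sum on the left is $\zZ(s,\psi)$ plus the
contribution of the quadric. If the quadric has a rational point, it is the
Segre surface $\mathbb P^1\times\mathbb P^1$. The height series of
$\mathbb P^1$ converges for $\Re(w)>2$, by the same computation in dimension
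two. So this contribution is holomorphic on $\cT$ and $O(\sup|\psi|)$ on $C$.
This proves the continuation and the bound. At $z=1$ the value of $P\zZ$ is
$\hat\Psi(0)/(2\mu(4))$.

To compare with $\cJ$, multiply \eqref{eq:mellin} by $|\Nrd x|^{z+1}$ and
integrate over $\G(\A)$. Since $\tau(\G)=2$,
\begin{align*}
2\mu(w)\cJ(s,\psi)&=\int_{\M_\A^\times}\Psi(x)|\Nrd x|^{z+1}d^\times x\\
&=\frac{\zeta_F^S(z)\,\zeta_F^S(z+1)}{\rho\,\zeta_F^S(2)}
\int_{\M\otimes F_S}\Psi_S(x)|\Nrd x|^{z-1}dx,
\end{align*}
where $\rho$ is the residue of $\zeta_F^S$ at $1$. We have used the
convergence factors $\zeta_v(1)$ for $v\notin S$, and the formula
$$
\int_{{\rm Mat}_2(\mathcal O_v)}|\det x|_v^{z-1}dx
=\frac{\zeta_v(z)\zeta_v(z+1)}{\zeta_v(1)\zeta_v(2)} .
$$
So $P\cJ$ also equals $\hat\Psi(0)/(2\mu(4))$ at $z=1$. For $L=-K_X$ this is
the point $s=1$.
\end{proof}

\subsection{Products}\label{sect:products}

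\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Write $\G=\prod_i\Res_{F_i/F}\G_i$ with $\G_i$ absolutely simple and adjoint.
Then $\G(F)=\prod\G_i(F_i)$, $Y=\prod Y_i$ and $X(\A)=\prod X_i(\A_{F_i})$.
The orbits $\mO$ for $\G$ are those for the various $\G_i$. So the $l_\mO$
define classes $L_i$, with $P=\prod P_i$ and $\cT=\bigcap\cT_i$. If $L$ is
anticanonical, so are the $L_i$.

Let $H_i$ be the heights provided by Proposition~\ref{prop:simple}. Then
$H=u\prod H_i$ with $u$ smooth and positive on $X(\A)$. Indeed, the local
ratio is $1$ at almost all places, by Lemma~\ref{lem:heights}(1). At the other
places it extends smoothly and positively, because the norm of a local
equation of a boundary divisor of $X_i$ is a local equation of the
corresponding divisor of $X$.

Partition $X(\A_f)$ into finitely many open product sets, on each of which
$\psi$ and $u$ depend only on the archimedean variable. On each set, expand
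$\psi u^{-s}$ in products of Laplace eigenfunctions of the compact manifolds
$X_i(F_{i,\infty})$, for any Riemannian metrics. This gives
$$
\psi u^{-s}=\sum_\nu c_\nu(s)\prod_i\psi_{\nu,i},
$$
where $\psi_{\nu,i}$ is a normalized eigenfunction times one of finitely many
indicator functions. The $c_\nu$ are entire and decay faster than any power of
the eigenvalues, locally uniformly in $s$. The number of eigenfunctions and
their $C^N$-norms grow polynomially in the eigenvalue. For $\Re(s)>a$ we
obtain
$$
P(s)\zZ(s,\psi)=\sum_\nu c_\nu(s)\prod_iP_i(s)\zZ_i(s,\psi_{\nu,i}).
$$
By Proposition~\ref{prop:simple}, the right side converges locally uniformly
on $\cT$. By Corollary~\ref{coro:vol}, the same holds with $\cJ$ in place of
$\zZ$. For $L=-K_X$ the two series agree term by term at $s=1$.
\end{proof}

\section{Manin's conjecture}\label{sect:manin}

We use Delange's Tauberian theorem \cite{Delange} in this form.

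\begin{thm}\label{thm:taub}
Let $h_n>0$, and suppose that $\sum h_n^{-s}$ converges for $\Re(s)>a>0$.
Suppose that, for an integer $b\ge1$, the function $(s-a)^b\sum h_n^{-s}$
extends holomorphically to a neighborhood of $\Re(s)\ge a$, with value
$c\ne0$ at $a$. Then
$$
\#\{n\mid h_n\le B\}\sim\frac{c}{a\,(b-1)!}\,B^a(\log B)^{b-1}.
$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm:cont}, $(s-a)^b\zZ(s)$ is holomorphic on a half-plane
$\Re(s)>a-\eps$. By Lemma~\ref{lem:order}, its value $c(\cL)$ at $a$ is
positive. Take
$$
h(s)=\frac{(s-a)^b\zZ(s)-c(\cL)}{s-a}.
$$
The asymptotic formula follows from Theorem~\ref{thm:taub}.

Now let $L=-K_X$, with section $\mathsf s=\omega^{-1}$. Then
$l_\mO=\kappa_\mO+1$, $a=1$ and $b=\operatorname{rk}\Pic(X)$. The fundamental
weights form a basis of $\Pic(X_{\bar F})$ that Galois permutes like $\Delta$.
So $H^1(F,\Pic(X_{\bar F}))=0$, and the Artin $L$-function of
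$\Pic(X_{\bar F})$ is $\prod_\mO\zeta_{F_\mO}$. Peyre's prediction reads
$$
c(\cL)=\al^*(X)\,\tau(X),\qquad
\al^*(X)=\int_{\Leff(X)^\vee}e^{-\langle-K_X,y\rangle}dy .
$$
Here $dy$ gives $\Pic(X)^\vee$ covolume $1$, and $\tau(X)$ is the Tamagawa
measure of the closure of $X(F)$ in $X(\A)$.

By (G4) this closure is all of $X(\A)$. Peyre's local measure is
$H_v^{-1}|\omega|_v$, and the boundary has measure zero. Let $\rho_\mO$ be the
residue of $\zeta^S_{F_\mO}$ at $1$. Let $\lambda_v$ be the factor above $v$
of $\prod_\mO\zeta^S_{F_\mO}$, evaluated at $1$, so that $\lambda_v=1$ for
$v\in S$. Then
$$
\tau(X)=|{\rm disc}(F)|^{-d/2}\prod_\mO\rho_\mO\cdot
\prod_v\lambda_v^{-1}\int_{\G(F_v)}H_v^{-1}|\omega|_v .
$$
Our Haar measure is $dg=\tau(\G)^{-1}|{\rm disc}(F)|^{-d/2}\prod_v|\omega|_v$,
and $z_\mO-1=l_\mO(s-1)$. Theorem~\ref{thm:cont} and
Proposition~\ref{prop:char} therefore give
$$
c(\cL)=\lim_{s\to1}(s-1)^b\cJ(s,1)=\frac{\tau(X)}{\tau(\G)\prod_\mO l_\mO}.
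$$
The divisors $\sum_{\al\in\mO}D_\al$ span $\Leff(X)$. They form a basis of a
sublattice of $\Pic(X)$ with quotient $\Pic(\G)$. Hence
$$
\al^*(X)=\frac1{\#\Pic(\G)\prod_\mO l_\mO},
$$
and the prediction holds by (G5).
\end{proof}

\begin{rem}
A continuous adelic metric, such as one defined by a maximum norm at infinity,
is a uniform limit of smooth ones. Squeezing the counting function extends the
asymptotic formula, with Peyre's constant, to such metrics.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local
II}, Publ. Math. IH\'ES 60 (1984).

\bibitem{CLT} A. Chambert-Loir, Yu. Tschinkel, \emph{Igusa integrals and volume
asymptotics in analytic and adelic geometry}, Confluentes Math. 2 (2010).

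\bibitem{CLTT} D. Chow, D. Loughran, R. Takloo-Bighash, S. Tanimoto,
\emph{Campana points on wonderful compactifications}, arXiv:2403.14433.

\bibitem{DCP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties},
in Invariant theory, Lecture Notes in Math. 996, Springer, 1983.

\bibitem{Delange} H. Delange, \emph{G\'en\'eralisation du th\'eor\`eme de
Ikehara}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954).

\bibitem{DRS} W. Duke, Z. Rudnick, P. Sarnak, \emph{Density of integer points
on affine homogeneous varieties}, Duke Math. J. 71 (1993).

\bibitem{DJ} J. Dymara, T. Januszkiewicz, \emph{Cohomology of buildings and
their automorphism groups}, Invent. Math. 150 (2002).

\bibitem{EM} A. Eskin, C. McMullen, \emph{Mixing, counting, and
equidistribution in Lie groups}, Duke Math. J. 71 (1993).

\bibitem{Garland} H. Garland, \emph{$p$-adic curvature and the cohomology of
discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973).

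\bibitem{GMO} A. Gorodnik, F. Maucourant, H. Oh, \emph{Manin's and Peyre's
conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm.
Sup\'er. 41 (2008), 385--437.

\bibitem{Kassabov} M. Kassabov, \emph{Subspace arrangements and property T},
Groups Geom. Dyn. 5 (2011).

\bibitem{KS} R. Kilmoyer, L. Solomon, \emph{On the theorem of Feit--Higman},
J. Combin. Theory Ser. A 15 (1973).

\bibitem{Kottwitz} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127
(1988).

\bibitem{LTT} D. Loughran, R. Takloo-Bighash, S. Tanimoto, \emph{Zero-loci of
Brauer group elements on semi-simple algebraic groups}, arXiv:1705.09244.

\bibitem{Macdonald} I. G. Macdonald, \emph{Spherical functions on a group of
$p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of
unitary representations and applications to Kazhdan constants}, Duke Math. J.
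113 (2002).

\bibitem{Peyre} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les
vari\'et\'es de Fano}, Duke Math. J. 79 (1995).

\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{Sansuc} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des
groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew.
Math. 327 (1981).

\bibitem{Schanuel} S. Schanuel, \emph{Heights in number fields}, Bull. Soc.
Math. France 107 (1979).

\bibitem{STT} J. Shalika, R. Takloo-Bighash, Yu. Tschinkel, \emph{Rational
points on compactifications of semi-simple groups}, J. Amer. Math. Soc. 20
(2007), 1135--1186; arXiv:math/0602236.

\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto, Yu. Tschinkel, \emph{Manin's
conjecture for equivariant compactifications of algebraic groups and
homogeneous spaces}, arXiv:2612.37749.

\bibitem{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc.
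Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23,
Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
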